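\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EC}{\mathcal{EC}}
\newcommand{\F}{\mathfrak F}
\newcommand{\gen}[1]{\langle #1\rangle^{\mathrm{EA}}}
\newcommand{\etp}{\operatorname{tp}_\exists}
\newcommand{\sop}{\mathrm{SOP}_1}
\newcommand{\nsop}{\mathrm{NSOP}_1}
\newcommand{\tptwo}{\mathrm{TP}_2}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{Exponential Fields are $\nsop$:\\ a Proof by Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

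\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haykazyan and Kirby that the category of existentially closed exponential fields is $\nsop$ but $\tptwo$, and that its independence relation has strong finite character and $3$-amalgamation over every algebraically closed exponential field. We prove one amalgamation theorem inside an ultrapower, and apply it directly to a countable tree of parameters. No stability theory, Skolem functions or indiscernibles are used.
\end{abstract}

\section{Introduction}

By an \emph{exponential field} we mean a field of characteristic zero carrying a map $E$ with $E(0)=1$ and $E(x+y)=E(x)E(y)$. \citet{HK} studied the existentially closed exponential fields in positive logic. Their main theorem (Theorem~6.5 there) says that a natural independence relation has five properties, among them $3$-amalgamation, over all algebraically closed exponential fields, and that the category of existentially closed models is $\nsop$.

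Their proof has two parts. First, $3$-amalgamation is obtained from a theorem on independent systems of any dimension, which rests on Shelah's theory of stable systems. Then the $\nsop$ criterion of \citet{CR} is carried over to positive logic, using partial Skolem functions, trees of uncountable height and the Erd\H{o}s--Rado theorem. Later, \citet{DK} developed Kim-independence for thick positive theories and identified it in this example, \citet{AHKK} treated the same relation in an abstract elementary class, and \citet{DKN} applied the criterion to fields with a submodule.

Here we replace both parts by elementary arguments. They depend on one observation: if $X$ is a subset of a structure $K$, then in an ultrapower $K^*$ we have $K\cap X^*=X$. Applied to a sum of two subfields, this shows that three exponential maps can be glued. Applied to a model inside its own ultrapower, it turns an $\sop$ tree into an instance of that gluing problem.

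Several ingredients come from earlier work. Gluing exponentials on a sum of additive groups and extending by divisibility, the outline of the proof of strong finite character, and the $\tptwo$ example are all from \citet{HK}. Our amalgamation theorem asks only that two of the fields intersect in the base, a form of hypothesis which appears for PAC fields in \citet[Theorem~2.1]{Ch}. The pigeonhole argument on the tree goes back to \citet{CR}. The idea of treating one formula at a time over a countable model, so as to get two ultrafilter limits of the same type without indiscernibles, appears in \citet[Section~1.1]{Ha}.

\subsection*{Overview of the paper}

Section~2 collects definitions and textbook facts. Section~3 proves the amalgamation theorem (Theorem~\ref{amalg}). In Section~4 we deduce the five properties of independence (Theorem~\ref{five}). In Section~5 we recall the $\tptwo$ example (Proposition~\ref{tp2}) and prove $\nsop$ (Theorem~\ref{nsop}), without using Section~4. Theorems~\ref{five} and~\ref{nsop} together give all of \citet[Theorem~6.5]{HK}. We neither use nor reprove their axioms for existential closedness or their higher-dimensional amalgamation.

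\section{Background}

\subsection{Existentially closed models}

We use the language $\{+,-,\cdot,0,1,E\}$. Exponential fields are called \emph{E-fields}, and algebraically closed ones \emph{EA-fields}. Inside an EA-field, $\gen{X}$ denotes the least EA-subfield containing $X$. Letters such as $a$ and $x$ may stand for tuples.

A model of an inductive theory is \emph{existentially closed} (e.c.) if it satisfies each existential sentence with parameters in it which holds in some larger model. It is an \emph{amalgamation base} if any two larger models embed over it in a common model.

\begin{fact}[{\citealp[Chapter~8]{Ho}}]\label{ec}
Every model of an inductive theory extends to an e.c.\ model, and e.c.\ models are amalgamation bases. For tuples in an e.c.\ model, an inclusion $\etp(a/C)\subseteq\etp(b/C)$ of existential types is an equality.
\end{fact}

Throughout, $T$ is a \emph{JEP-refinement} of the theory of E-fields: an inductive extension with the joint embedding property whose e.c.\ models are e.c.\ E-fields. The category of these models is $\EC(T)$.

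\subsection{Fields}

\begin{fact}\label{div}
If $\Omega$ is an algebraically closed field, then any homomorphism from a subgroup of $(\Omega,+)$ to $\Omega^\times$ extends to all of $\Omega$.
\end{fact}

This holds because $\Omega^\times$ is divisible. So every E-field extends to an EA-field, and e.c.\ E-fields are EA-fields.

\begin{fact}[{\citealp[VIII, \S\S3--4]{La}}]\label{fields}
Let $X$ and $K$ be extensions of a field $M$ inside a common field.
\begin{enumerate}[(i)]
\item Suppose they are linearly disjoint over $M$. Then $X\cap K=M$, and the compositum $XK$ is the fraction field of $X\otimes_M K$. For any field $P$ with $M\subseteq P\subseteq X$, a subset of $X$ which is algebraically independent over $P$ remains so over $PK$.
\item If $M$ is algebraically closed, then $X$ and $K$ are algebraically independent over $M$ if and only if they are linearly disjoint over $M$.
\end{enumerate}
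\end{fact}

\subsection{Ultrapowers}

Given an ultrafilter, we write $K^*$ for the ultrapower of $K$, and regard $K$ as a subset of it by the diagonal map. For $X\subseteq K$ we regard $X^*$ as a subset of $K^*$. An infinite set has arbitrarily large ultrapowers. In a countable language, ultrapowers by a non-principal ultrafilter on $\omega$ are $\aleph_1$-saturated \citep[Sections~4.3 and~6.1]{CK}.

\begin{lemma}\label{los}
Let $K$ be a field.
\begin{enumerate}[(i)]
\item For $X,Y\subseteq K$ we have $K\cap X^*=X$, $X^*\cap Y^*=(X\cap Y)^*$ and $X^*+Y^*=(X+Y)^*$.
\item For any subfield $M\subseteq K$, the fields $M^*$ and $K$ are linearly disjoint over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is checked coordinatewise. For (ii), a non-trivial linear relation over $M^*$ between elements of $K$ gives, at almost every coordinate, a non-trivial relation over $M$.
\end{proof}

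\section{Amalgamation}

\begin{theorem}\label{amalg}
Let $K$ and $N$ be EA-fields extending an EA-field $M$. For $i=1,2$, suppose that
\begin{enumerate}[(a)]
\item $D_i$ is an E-field extending $N$;
\item $B_i$ is an EA-subfield of $D_i$, containing $M$ and linearly disjoint from $N$ over $M$;
\item $f_i:B_i\to K$ is an embedding over $M$.
\end{enumerate}
If $f_1(B_1)\cap f_2(B_2)=M$, then there are an E-field $L\supseteq K$ and embeddings $g_i:D_i\to L$ which extend $f_i$ and agree on $N$. Moreover $g_1(N)$ and $K$ are linearly disjoint over $M$.
\end{theorem}

\begin{proof}
Put $C_i=f_i(B_i)$. Choose an ultrapower with $|M^*|>|D_1|+|D_2|$, and regard $K^*$ as a pure field. It is algebraically closed, as are $M^*$ and $C_i^*$.

We first embed the underlying fields. Identify $N$, over $M$, with a subfield of $M^*$. By Lemma~\ref{los}(ii) it is linearly disjoint from $K$ over $M$. Choose disjoint sets $S_1,S_2\subseteq M^*$, with union algebraically independent over $N$, such that $|S_i|$ is the transcendence degree of $D_i$ over $NB_i$. By Fact~\ref{fields}(i), the map $\mathrm{id}_N\cup f_i$ extends to a field isomorphism $NB_i\to NC_i$, and $S_i$ is algebraically independent over $NC_i$. So this isomorphism extends to a field embedding $g_i$ of $D_i$ into the algebraic closure of $NC_i(S_i)$. Its image $G_i$ lies in $C_i^*$.

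We claim that
\begin{equation}\label{two}
G_1\cap G_2=N \qquad\text{and}\qquad K\cap(G_1+G_2)=C_1+C_2 .
\end{equation}
In each case the inclusion from right to left is clear. An element of $G_1\cap G_2$ lies in $C_1^*\cap C_2^*=M^*$ and is algebraic over $N(S_i)K$ for both $i$. By Fact~\ref{fields}(i) it is algebraic over both $N(S_1)$ and $N(S_2)$. Hence it is algebraic over $N$, and so lies in $N$. For the second equation,
\[
K\cap(G_1+G_2)\subseteq K\cap(C_1+C_2)^*=C_1+C_2 .
\]

Now let $E$ be the exponential of $K$, and let $E_i$ be that of $D_i$, transported to $G_i$. Then $E_i=E$ on $C_i$, and $E_1=E_2$ on $N$. Suppose $k+z_1+z_2=0$ with $k\in K$ and $z_i\in G_i$. By \eqref{two} we can write $k=c_1+c_2$ with $c_i\in C_i$, and then $n=c_1+z_1=-(c_2+z_2)$ lies in $N$. Therefore
\[
E(k)E_1(z_1)E_2(z_2)=E_1(c_1+z_1)\,E_2(c_2+z_2)=E_1(n)E_2(-n)=1 .
\]
So $E$, $E_1$ and $E_2$ have a common extension to a homomorphism on $K+G_1+G_2$. Extend it to $K^*$ by Fact~\ref{div}, and let $L$ be the resulting E-field.
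\end{proof}

\begin{corollary}\label{down}
Let $M$ be an EA-subfield of an e.c.\ E-field $F$. An existential sentence which holds in some E-field $D\supseteq M$ also holds in $F$.
\end{corollary}

\begin{proof}
Take $K=F$, $D_1=D$ and $N=B_1=B_2=D_2=M$ in Theorem~\ref{amalg}. The sentence holds in the extension $L$ of $F$, hence in $F$.
\end{proof}

\section{Independence}

In this section only, we work in a monster model $\F$ of $T$. Thus $\F$ is e.c., small finitely satisfiable sets of existential formulas are realised in $\F$, and small tuples with the same existential type over a small set $C$ are conjugate by an automorphism fixing $C$. We write $a\equiv_C b$ for equality of existential types over $C$.

\begin{definition}[\citealp{HK}]
Write $a\ind_C b$ when $\gen{Ca}$ and $\gen{Cb}$ are algebraically independent over $\gen{C}$.
\end{definition}

This relation is invariant under automorphisms. By Fact~\ref{fields}(ii), we may read ``linearly disjoint'' for ``algebraically independent''.

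\begin{theorem}\label{five}
The following hold for every small EA-subfield $M$ of $\F$ and all small tuples.
\begin{enumerate}[(i)]
\item \emph{Strong finite character.} If $a\ind_M b$ fails, then some formula in $\etp(a/Mb)$ has no realisation $a'$ with $a'\ind_M b$.
\item \emph{Existence.} $a\ind_M M$.
\item \emph{Monotonicity.} If $aa'\ind_M bb'$ then $a\ind_M b$.
\item \emph{Symmetry.} If $a\ind_M b$ then $b\ind_M a$.
\item \emph{Independent $3$-amalgamation.} Suppose $b_1\equiv_M b_2$, $c_1\ind_M c_2$, and $b_i\ind_M c_i$ for $i=1,2$. Then some $b$ satisfies $b\equiv_{Mc_i}b_i$ for $i=1,2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (ii)--(iv) are immediate.

For (v), take an automorphism $\theta$ over $M$ with $\theta(b_2)=b_1$. Apply Theorem~\ref{amalg} with
\[
K=D_1=D_2=\F,\quad N=\gen{Mb_1},\quad B_1=\gen{Mc_1},\quad B_2=\theta\bigl(\gen{Mc_2}\bigr),
\]
where $f_1$ is the inclusion and $f_2$ is the restriction of $\theta^{-1}$. The embedding $g_1$ fixes $Mc_1$, the embedding $g_2\theta$ fixes $Mc_2$, and $g_1(b_1)=g_2\theta(b_2)$. So this tuple realises $\etp(b_1/Mc_1)\cup\etp(b_2/Mc_2)$ in $L$. As $\F$ is e.c., the union is finitely satisfiable in $\F$, and so it has a realisation $b$ there. Fact~\ref{ec} gives $b\equiv_{Mc_i}b_i$.

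For (i), say that an existential formula $\chi(u,x)$ over $M$ is \emph{algebraic} if, for every $a'$, the formula $\chi(u,a')$ has only finitely many solutions, all with entries in $\gen{Ma'}$. Consider the elements $\alpha$ for which $\chi(\alpha,a)$ holds for some algebraic $\chi$. They include $M$ and the entries of $a$, and are closed under the ring operations and $E$. They are also closed under taking roots of non-zero polynomials: if $\chi_0,\dots,\chi_k$ serve for the coefficients, use
\[
\exists w\Bigl[\,\bigwedge\nolimits_j\chi_j(w_j,x)\wedge w_k\ne0\wedge\sum\nolimits_j w_ju^j=0\Bigr].
\]
So they include all of $\gen{Ma}$. Taking conjunctions, we get an algebraic formula for each finite tuple from $\gen{Ma}$. The same applies to $b$.

If $a\ind_M b$ fails, then $\sum_j\alpha_j\beta_j=0$ for some non-zero finite tuple $\alpha$ from $\gen{Ma}$ and some $M$-linearly independent tuple $\beta$ from $\gen{Mb}$. Choose algebraic formulas $\chi$ and $\chi'$ true of $(\alpha,a)$ and $(\beta,b)$ respectively. For each $M$-linearly dependent solution of $\chi'(v,b)$, choose a non-zero linear form over $M$ vanishing on it. Let $r(v)$ be the product of these finitely many forms. Then $r(\beta)\neq0$, so $a$ satisfies
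\[
\exists u\,v\Bigl[\chi(u,x)\wedge\chi'(v,b)\wedge r(v)\ne0\wedge u\ne0\wedge\sum\nolimits_j u_jv_j=0\Bigr].
\]
For any $a'$ satisfying this formula, the witness for $v$ is a tuple from $\gen{Mb}$ which is linearly independent over $M$ but not over $\gen{Ma'}$. So $a'\ind_M b$ fails.
\end{proof}

\begin{remark}
In (v), the hypothesis $c_1\ind_M c_2$ was used only to get $\gen{Mc_1}\cap\gen{Mc_2}=M$. One can also arrange $b\ind_M c_1c_2$. Realise in $\F$ the existential type in $L$ of all of $g_1(N)$ over $\gen{Mc_1c_2}$, and use the last clause of Theorem~\ref{amalg}.
\end{remark}

\section{Model theoretic tree properties}

We use the definitions of \citet{HK}. For existential formulas $\phi(x,y)$ and $\psi(y_1,y_2)$, say that $\psi$ \emph{witnesses inconsistency} for $\phi$ if $T$ refutes the sentence
\begin{equation}\label{bad}
\exists x\,y_1\,y_2\,[\phi(x,y_1)\wedge\phi(x,y_2)\wedge\psi(y_1,y_2)].
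\end{equation}
A set of formulas over $A\models T$ is \emph{consistent} if it is realised in a model of $T$ extending $A$.

\subsection{TP${}_2$}

\begin{definition}
The formula $\phi$ has $\tptwo$ if there are a witness $\psi$ of inconsistency and an array $(a_{i,j})_{i,j<\omega}$ in an amalgamation base $A\models T$ with two properties: $A\models\psi(a_{i,j},a_{i,k})$ whenever $j\ne k$, and $\{\phi(x,a_{i,s(i)}):i<\omega\}$ is consistent for each $s:\omega\to\omega$.
\end{definition}

\begin{proposition}\label{tp2}
The formula $E(yx)=z$, with parameter variables $yz$, has $\tptwo$.
\end{proposition}

\begin{proof}
Let $\psi$ be $y_1=y_2\wedge z_1\ne z_2$, and let $A$ be an e.c.\ model of $T$. As $A$ is algebraically closed, it contains a $\mathbb Q$-linearly independent sequence $(b_i)_{i<\omega}$. Put $a_{i,j}=(b_i,j+1)$; the first property is clear. For $t$ transcendental over $A$, the sum $A+\sum_i\mathbb Zb_it$ is direct. So, given $s$, Fact~\ref{div} extends $E$ to the algebraic closure of $A(t)$ with $E(b_it)=s(i)+1$ for all $i$. The equations $E(b_ix)=s(i)+1$ are therefore finitely satisfiable in $A$, and are realised in an elementary extension of $A$.
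\end{proof}

\subsection{NSOP${}_1$}

\begin{definition}
The formula $\phi$ has $\sop$ if there are a witness $\psi$ of inconsistency and a tree $(a_\eta)_{\eta\in2^{<\omega}}$ in an amalgamation base $A\models T$ such that:
\begin{enumerate}[(i)]
\item along each branch, the formulas $\phi(x,a_\eta)$ form a consistent set;
\item $A\models\psi(a_{\eta1},a_\nu)$ whenever $\nu$ extends $\eta0$.
\end{enumerate}
Here juxtaposition denotes concatenation. The category $\EC(T)$ is $\nsop$ when no existential formula has $\sop$.
\end{definition}

\begin{theorem}\label{nsop}
For every JEP-refinement $T$ of the theory of exponential fields, $\EC(T)$ is $\nsop$.
\end{theorem}

\begin{proof}
Suppose $\phi$, $\psi$, $A$ and $(a_\eta)$ are as in the definition. Extend $A$ to an e.c.\ model $F$ of $T$, and let $M$ be a countable elementary substructure of $F$ containing the tree. Then $M$ is an EA-field, and (ii) holds in $M$. We will make \eqref{bad} true in an E-field extending $M$. By Corollary~\ref{down} it is then true in $F$, which is a contradiction.

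\emph{Two sequences.} List all first-order formulas in $y$ over $M$ as $\theta_0,\theta_1,\dots$, and let $\eta_0$ be the empty sequence. Given $\eta_i$, the pigeonhole principle gives $k<l$ such that
\[
d_i=a_{\eta_i0^k1}\qquad\text{and}\qquad c_i=a_{\eta_i0^l1}
\]
satisfy in $M$ the same formulas among $\theta_0,\dots,\theta_i$. Put $\eta_{i+1}=\eta_i0^l1$. By (ii), $M\models\psi(d_i,c_j)$ for all $j\ge i$. The $c_i$ lie along one branch and $A$ is an amalgamation base. So by (i) there are an EA-field $N\supseteq F$ and a tuple $e$ in $N$ with $N\models\phi(e,c_i)$ for all $i$.

\emph{The first ultrapower.} Fix a non-principal ultrafilter on $\omega$, and let $c=[c_i]$ and $d=[d_i]$ in the EA-field $M^*$. Then $N^*\models\phi(e,c)$, and $M^*\models\psi(d_i,c)$ for each $i$. Also $c$ and $d$ have the same complete type over $M$ in $M^*$. Let $B$ be a countable elementary substructure of $M^*$ containing $M$ and $c$. By $\aleph_1$-saturation there is an embedding $\sigma:B\to M^*$ over $M$ with $\sigma(c)=d$.

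\emph{The second ultrapower.} The EA-field $K=(M^*)^*$ contains two copies of $M^*$. One is given by the diagonal embedding $\delta$. The other is given by the embedding $\iota$ obtained as the ultrapower of the inclusion $M\subseteq M^*$. These maps agree on $M$. Lemma~\ref{los}(i), applied to the subset $M$ of $M^*$, says that
\[
\iota(M^*)\cap\delta(M^*)=M .
\]
Since $M^*\models\psi(d_i,c)$ for each $i$, \L o\'s's theorem gives $K\models\psi(\iota d,\delta c)$.

By Lemma~\ref{los}(ii), $N$ and $M^*$ are linearly disjoint over $M$ in $N^*$. So Theorem~\ref{amalg} applies with
\[
D_1=D_2=N^*,\qquad B_1=B,\quad f_1=\iota\sigma,\qquad B_2=M^*,\quad f_2=\delta .
\]
We have $g_1(c)=\iota d$ and $g_2(c)=\delta c$. Put $e'=g_1(e)=g_2(e)$. Embeddings preserve existential formulas, so
\[
L\models\phi(e',\iota d)\wedge\phi(e',\delta c)\wedge\psi(\iota d,\delta c).
\]
Thus \eqref{bad} holds in the extension $L$ of $M$, as required.
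\end{proof}

\begin{thebibliography}{99}

\bibitem[Aslanyan et~al.(2022)]{AHKK}
V.~Aslanyan, R.~Henderson, M.~Kamsma and J.~Kirby. Independence relations for exponential fields. arXiv:2211.03071, 2022.

\bibitem[Chang and Keisler(1990)]{CK}
C.~C. Chang and H.~J. Keisler. \emph{Model Theory}, third edition. North-Holland, 1990.

\bibitem[Chatzidakis(2017)]{Ch}
Z.~Chatzidakis. Amalgamation of types in pseudo-algebraically closed fields and applications. arXiv:1704.08132, 2017.

\bibitem[Chernikov and Ramsey(2016)]{CR}
A.~Chernikov and N.~Ramsey. On model-theoretic tree properties. \emph{Journal of Mathematical Logic}, 16(2):1650009, 2016.

\bibitem[d'Elb\'ee et~al.(2021)]{DKN}
C.~d'Elb\'ee, I.~Kaplan and L.~Neuhauser. Existentially closed models of fields with a distinguished submodule. arXiv:2110.02361, 2021.

\bibitem[Dobrowolski and Kamsma(2022)]{DK}
J.~Dobrowolski and M.~Kamsma. Kim-independence in positive logic. \emph{Model Theory}, 1(1):55--113, 2022. Correction in volume~3, 2024.

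\bibitem[Hanson(2023)]{Ha}
J.~E. Hanson. Bi-invariant types, reliably invariant types, and the comb tree property. arXiv:2306.08239, 2023.

\bibitem[Haykazyan and Kirby(2021)]{HK}
L.~Haykazyan and J.~Kirby. Existentially closed exponential fields. \emph{Israel Journal of Mathematics}, 241:89--117, 2021. arXiv:1812.08271.

\bibitem[Hodges(1993)]{Ho}
W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem[Lang(2002)]{La}
S.~Lang. \emph{Algebra}, revised third edition. Springer, 2002.

\end{thebibliography}

\end{document}
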